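\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\demo}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\var}{\operatorname{var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title{The relaxation time of random words in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a word in the generators of a group evolve by random local applications of the relations. We determine for which
groups of polynomial growth this dynamics is diffusive: all conserved charges diffuse if and only if the group is
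virtually abelian. In every other case, a typical trivial word of length $n$ needs time at least $n^{2+\varepsilon}$, up
to a constant, to relax. This includes the higher Heisenberg groups, whose Dehn functions are quadratic, and so it
contradicts an expectation of Balasubramanian, Gopalakrishnan, Khudorozhkov and Lake. The proof constructs recursively a
centre of a random path which is less sensitive to local moves than the centre of mass, by a power of the length.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finitely generated group and $S=S^{-1}$ is a finite generating set containing the identity, which we
call the \emph{blank} letter. We write $|g|$ for word length. A word $w=s_1\cdots s_n\in S^n$ is also a path in the Cayley
graph, with vertices $X_i=s_1\cdots s_i$.

Fix a \emph{range} $r\geqslant 2$ and let $n\geqslant r$. For $0\leqslant i\leqslant n-r$, let $w^{(i)}$ be obtained from $w$
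by replacing the \emph{window} $s_{i+1}\cdots s_{i+r}$ with a uniformly chosen word of length $r$ having the same value in
$G$. The \emph{word dynamics} $(w_t)_{t\geqslant 0}$ updates every window in this way at rate one. It is reversible for the
uniform measure on $S^n$, and on any union of its communicating classes. Writing $\Pi_if(w)$ for the mean of $f(w^{(i)})$,
its Dirichlet form is
$$
\D(f)=\sum_i \E|f-\Pi_if|^2=\frac12\sum_i\E|f(w^{(i)})-f(w)|^2 .
$$
If $\nu_f$ is the spectral measure of $f$, the stationary process satisfies
\begin{equation}\label{spectral}
\E|f(w_t)-f(w_0)|^2=\int 2(1-e^{-\lambda t})\,d\nu_f(\lambda)\leqslant 2t\,\D(f).
\end{equation}

Let $\Omega_n\subseteq S^n$ be the set of words equal to $1$ in $G$, and let $\Omega_n^0$ be the communicating class of the
blank word. These sets can differ (see the appendix). However, if $G$ has polynomial growth and $r$ is large, then
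$\Omega_n^0$ contains almost all of $\Omega_n$ (Proposition~\ref{giant}). The \emph{relaxation time} is
$$
\tau(n)=\sup_f\frac{\var (f)}{\D(f)},
$$
where $f$ runs over the non-constant functions on $\Omega_n^0$.

Dynamics of this type were proposed by Balasubramanian, Gopalakrishnan, Khudorozhkov and Lake~\cite{BGKL} as a general
framework for constrained spin chains. A variant with variable length had been used in~\cite{ERJ} to sample trivial words.
The basic problem is to tell from the group whether the dynamics is \emph{diffusive}, with time scale $n^2$ as in the
exclusion process, or slower. In~\cite{BGKL}, slow relaxation is deduced from a large Dehn function. Groups with at most
quadratic Dehn function are set aside there, with the expectation that they generically thermalize no more slowly than
ordinary systems with conserved charges~\cite[Section II.B]{BGKL}.

We solve this problem for groups of polynomial growth. The dividing line turns out not to be given by the Dehn function.

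\begin{thm}\label{main}
Let $G$ have polynomial growth and not be virtually abelian. For every $S$ there are $\varepsilon>0$ and $r_0$ such that,
for every $r\geqslant r_0$, some $c>0$ and all large $n$,
$$
\tau(n)\geqslant c\,n^{2+\varepsilon}.
$$
Moreover, let $t_n=o(n^{2+\varepsilon})$. Then the total variation distance from equilibrium at time $t_n$, averaged over
the initial word in $\Omega_n^0$, tends to $1$.
\end{thm}

The integral Heisenberg groups of dimension $5,7,\ldots$ have quadratic Dehn function~\cite{A,OS}, and the theorem applies
to them. Conversely, a nilpotent group which is virtually abelian has a generating set with $\tau(n)=O(n^2)$
(Proposition~\ref{abelian}).

For transport we obtain a dichotomy which holds for every generating set. By Gromov's theorem~\cite{G}, a group of
polynomial growth has a torsion-free nilpotent normal subgroup $N$ of finite index. Fix one, and a transversal $T\ni 1$. A
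\emph{charge} is a non-zero homomorphism $\chi\colon N\to\R$, extended to $G$ by $\chi(ay)=\chi(a)$ for $a\in N$, $y\in T$.
Start the dynamics from a uniform word of $S^n$. The \emph{current} through the middle of the word is
$$
Q_t=\chi\big(X_{\lfloor n/2\rfloor}(w_t)\big)-\chi\big(X_{\lfloor n/2\rfloor}(w_0)\big).
$$

\begin{thm}\label{transport}
Let $G$ have polynomial growth, let $S$ be arbitrary, and let $r$ be large enough. The following hold uniformly for large
$n$ and $1\leqslant t\leqslant n^2$.
\begin{itemize}
\item[(i)] If $G$ is virtually abelian, then $\E Q_t^2\asymp t^{1/2}$ for every charge.
\item[(ii)] Otherwise, $\E Q_t^2=O(t^{1/(2+\varepsilon)})$ for some charge and some $\varepsilon>0$.
\end{itemize}
\end{thm}

The letter $C$ denotes constants which depend only on $G$, $S$ and the coordinates fixed in Section~\ref{s-centres}. The
letter $K$ denotes constants which may also depend on $r$, on a charge, and on the parameters of our construction. Neither
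depends on $n$ or $t$, and both may change from line to line.

Section~\ref{s-centres} contains the main construction. It is carried out for open paths, under an assumption on the random
walk. In Section~\ref{s-counting} we verify this assumption and compare closed paths with open ones. The theorems are
deduced in Section~\ref{s-main}. The appendix says what we leave open.

\medskip

Let us describe the closest earlier work. Subdiffusion has been found in the physics literature for systems that conserve a
dipole moment~\cite{GLN} or an entire pattern of letters~\cite{FWK}, and for Fredkin chains~\cite{MSGV}. In our setting the
conserved product takes only polynomially many values, and the charges move freely past blanks. We know of no earlier bound
beyond $n^2$ for a nilpotent group with quadratic Dehn function, and of no earlier proof of a subdiffusive current in a
nilpotent group. A related phenomenon was found by Bonnefont and Juillet~\cite{BJ}: co-adapted couplings cannot keep two
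Heisenberg Brownian motions at bounded distance.

We borrow two techniques. Improving a linear test function by adding a translation invariant correction is the principle
behind the variational formula for diffusion coefficients~\cite{Sp}. Running a recursion on the two halves of an open path,
and passing to closed paths through heat kernel bounds, is the scheme used for mean Dehn functions by Bogopolski and
Ventura~\cite{BV}; see also Young~\cite{Y}. The new point is that the area between the two halves supplies a correction
which gains a fixed factor at every scale.

\section{Centres of open paths}\label{s-centres}

Let $V\neq 0$ be a Euclidean space, let $J$ be an invertible skew-symmetric operator on $V$ of norm at most $1$, and put
$\omega(x,y)=\langle Jx,y\rangle$. The Heisenberg group $\HH=V\times\R$ has the product
$$
(x,z)(x',z')=(x+x',\,z+z'+\omega(x,x')).
$$
We call $x$ the \emph{horizontal} part of $(x,z)$. The norm $\|(x,z)\|=\max(|x|,|z|^{1/2})$ defines a left invariant metric
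$d$, which is scaled by the automorphisms $(x,z)\mapsto(\lambda x,\lambda^2z)$. Left translations are affine maps of
$V\times\R$. Hence they commute with arithmetic means, and all balls are convex. The \emph{velocity} of a curve $(x,z)$ is
$(\dot x,\,\dot z-\omega(x,\dot x))$; it is invariant under left translations.

By \emph{Heisenberg coordinates} on $G$ we mean a normal subgroup $N$ of finite index, a transversal $T\ni1$, and a
homomorphism $\pi\colon N\to\HH$ whose horizontal part $\pi_V$ has image spanning $V$. We extend $\pi$ to $G$ by
$\pi(ay)=\pi(a)$ for $a\in N$, $y\in T$. Then
$$
\pi(ag)=\pi(a)\pi(g)\quad (a\in N),\qquad d(\pi(g),\pi(g'))\leqslant C|g^{-1}g'|.
$$
We fix such coordinates. In Section~\ref{s-counting} we shall see that they always satisfy the following.

\begin{ass}\label{ass}{\rm
Let $g\in G$, $m\geqslant1$, and let $X_0,\ldots,X_m$ be the path of a uniform word in $S^m$. For all $\lambda>0$,
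$\delta\geqslant m^{-1/2}$, $a\in\R$ and unit vectors $v\in V$,
\begin{align}
\Prob\Big(\max_{i\leqslant m}d(\pi(g),\pi(gX_i))\geqslant\lambda\sqrt m\Big)&\leqslant Ce^{-\lambda^2/C},\label{tail}\\
\Prob\big(|\langle\pi_V(gX_m),v\rangle-a|\leqslant\delta\sqrt m\big)&\leqslant C\delta.\label{spread}
\end{align}}
\end{ass}

The construction has three parameters, to be chosen in this order: $\theta\in(0,1]$, an integer $M\geqslant2$, and an even
integer $m_0$. The constants $C$ do not depend on them. Put
$$
m_k=(2M)^km_0,\qquad \ell=(2M)^{-1/2},\qquad \psi(x,z)=-e^{-|x|^2}\tanh(z)\,Jx .
$$
Note that $|\psi|\leqslant1$, and that $\psi$ has bounded first and second derivatives.

We define smooth maps $\Phi_k\colon\HH^{(2M)^k}\to\HH$, starting with the identity $\Phi_0$. To define $\Phi_{k+1}$, split
its arguments into $2M$ consecutive groups of equal size, and let $c_j=(x_j,z_j)$ be the value of $\Phi_k$ on the $j$-th
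group. Let $p=(x_p,z_p)$ be the mean of $c_1,\ldots,c_M$, and $q=(x_q,z_q)$ the mean of $c_{M+1},\ldots,c_{2M}$. With
$(x,z)=p^{-1}q$ and $L=\sqrt{m_{k+1}}$, set
\begin{equation}\label{def}
\Phi_{k+1}=\frac{p+q}{2}\cdot\Big(\theta L\,\psi\big(x/L,\,z/L^2\big),\,0\Big).
\end{equation}
All these maps commute with left translations.

A \emph{block of level $k$} is a path of length $m_k$ in $G$. Cut it into cells of length $m_0$. If $g$ is the midpoint of a
cell, the \emph{sample point} of that cell is $\pi(g)\zeta$, where $\zeta$ is uniform in the ball
$U=\{\|\zeta\|\leqslant\sqrt{m_0}\}$. These \emph{noises} $\zeta$ are independent of each other and of the path. The
\emph{centre} of the block is the value of $\Phi_k$ on its sample points. The \emph{radius} of a path is the largest
distance from its initial vertex to another vertex, after applying $\pi$. For a block of level $k$ and radius $\rho$, put
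$R=2+\rho/\sqrt{m_k}$.

\begin{lem}\label{ball}
If the image of a block of level $k$ lies within distance $\rho$ of $a\in\HH$, then its centre lies within distance
$\rho+2\sqrt{m_k}$ of $a$.
\end{lem}

\demo This is clear for $k=0$. By induction and convexity, the point $(p+q)/2$ in~(\ref{def}) is within $\rho+2\sqrt{m_k}$
of $a$. The second factor moves it by at most $\sqrt{m_{k+1}}$, and $2\sqrt{m_k}\leqslant\sqrt{m_{k+1}}$. \qed

Let $\alpha$ run over the pairs formed by a cell and a vector of a fixed orthonormal basis of $V\times\R$. Move the sample
point of that cell with that velocity, keeping the other sample points fixed. Denote the resulting velocity of the centre by
$(\xi_\alpha,\sqrt{m_k}\,\eta_\alpha)$. For a block with uniform letters, starting at a uniform element of $T$, define
$$
h_k=\E\sum_\alpha|\xi_\alpha|^2,\qquad u_k=\E\Big[e^R\sum_\alpha\big(|\xi_\alpha|^2+\eta_\alpha^2\big)\Big].
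$$
We have $h_0,u_0\leqslant C$. The ordinary centre of mass, which corresponds to $\theta=0$, would give $2Mh_{k+1}=h_k$. Our
aim is to improve on this.

Consider a block of level $k+1$. After a translation and a dilation we may suppose that its image starts at the identity and
that $L=1$. Let $R'$ be its value of $R$, and $R_j$ the value for its $j$-th sub-block. By Lemma~\ref{ball}, the points
$c_j$, $p$, $q$ have norm at most $R'$. Let $\alpha$ belong to the $j$-th sub-block, with associated quantities $(\xi,\eta)$
at level $k$ and $(\xi',\eta')$ at level $k+1$. After the dilation and a common change of speed, $c_j$ has velocity
$(\xi,\ell\eta)$ and the new centre has velocity $(\xi',\eta')$. Put
$$
(\sigma_j,y_j)=\begin{cases}(-1,\ x_q-x_j)&\text{if }j\leqslant M,\\ (+1,\ x_j-x_p)&\text{if }j>M,\end{cases}
$$
and define an operator $A_j$ on $V$ by
$$
A_j\xi=\sigma_j\,\partial_x\psi(x,z)\,\xi+\omega(y_j,\xi)\,\partial_z\psi(x,z).
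$$
Its norm satisfies $|A_j|\leqslant CR'$.

\begin{lem}\label{velocity}
With this notation,
\begin{gather}
2M\xi'=\xi+2\theta\big(A_j\xi+\sigma_j\ell\eta\,\partial_z\psi\big),\label{hor}\\
2M\big(|\xi'|+|\eta'|\big)\leqslant C\big(R'|\xi|+\ell|\eta|\big).\label{crude}
\end{gather}
Furthermore, for every $v\in V$,
\begin{equation}\label{sign}
\frac1{2M}\sum_{j=1}^{2M}\langle A_jv,v\rangle=-\frac{e^{-|x|^2}}{\cosh^2z}\,\langle Jx,v\rangle^2 .
\end{equation}
\end{lem}

\demo We have $\dot x_j=\xi$ and $\dot z_j=\ell\eta+\omega(x_j,\xi)$. Differentiating $x=x_q-x_p$ and
$z=z_q-z_p-\omega(x_p,x_q)$ gives, in both cases,
$$
M\dot x=\sigma_j\xi,\qquad M\dot z=\sigma_j\ell\eta+\omega(y_j,\xi).
$$
Write $(p+q)/2=(x_o,z_o)$ and $a=\theta\psi(x,z)$. The new centre is $(x_o+a,\,z_o+\omega(x_o,a))$. This gives~(\ref{hor}),
and also
$$
\eta'=\frac{\ell\eta+\omega(x_j-x_o,\xi)+2\omega(\xi,a)}{2M}-\omega(a,\dot a),\qquad \dot a=\xi'-\frac{\xi}{2M}.
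$$
Since $|a|\leqslant1$, we get~(\ref{crude}). Finally, $\sum_j\sigma_j=0$ and $\sum_jy_j=2Mx$, which gives~(\ref{sign}). \qed

The negative sign in~(\ref{sign}) is the source of the gain. To use it, we must show that $A_j$ is almost independent of the
$j$-th sub-block.

\begin{prop}\label{recurrence}
Under Assumption~\ref{ass}, there is $\kappa>0$, independent of the parameters, with the following property. If $M$ is large
enough, and $m_0$ is large enough in terms of $M$, then for all $\theta$ and $k$,
\begin{align}
2M\,h_{k+1}&\leqslant(1-4\kappa\theta+C\theta^2)\,h_k+C\ell\,u_k,\label{rech}\\
2M\,u_{k+1}&\leqslant C\,(h_k+\ell\,u_k).\label{recu}
\end{align}
\end{prop}

\demo The \emph{data} of a segment of the block are its initial coset modulo $N$, its letters and its noises. They determine
its image in $\HH$ and its sample points, relative to its initial point. The cosets along the block form a stationary,
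irreducible and aperiodic random walk on $G/N$. This has two consequences.
\begin{itemize}
\item[(a)] The joint law of the data of five consecutive segments is at most $(\sharp T)^4$ times the product of their laws.
\item[(b)] For three segments separated by gaps of length at least $m_0$, the density of the joint law with respect to the
product lies in $[1-\ell,1+\ell]$, provided that $m_0$ is large.
\end{itemize}
Let $\E_j$ denote conditional expectation given the data of the $j$-th sub-block. These data have the same law for all $j$.
They determine $R_j$ and all the pairs $(\xi_\alpha,\eta_\alpha)$ of that sub-block.

\smallskip
\emph{Step 1: the weights.} Fix $j$ and cut the block into five segments: the sub-blocks $j-1$, $j$, $j+1$, and two outer
segments with radii $\rho^-$, $\rho^+$. Segments which do not exist are omitted here and below. Put
$Z=2+\rho^-+\rho^++R_{j-1}+R_{j+1}$, so that $R'\leqslant Z+\ell R_j$. By (a) and~(\ref{tail}), $\E_je^{2Z}\leqslant C$.
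Since $2\ell\leqslant1$, convexity gives
$$
\E_je^{2R'}\leqslant Ce^{2\ell R_j}\leqslant C(1+\ell e^{R_j}).
$$
Summing over the $\alpha$ in the $j$-th sub-block, we get
\begin{equation}\label{weights}
\E\Big[e^{2R'}\sum_{\alpha}\big(|\xi_\alpha|^2+\ell^2\eta_\alpha^2\big)\Big]\leqslant C(h_k+\ell u_k).
\end{equation}
Now square~(\ref{crude}), multiply by $e^{R'}$ and add the contributions of the $2M$ sub-blocks. This proves~(\ref{recu}).

\smallskip
\emph{Step 2: decoupling.} We claim that
\begin{equation}\label{decouple}
|\E_jA_j-\E A_j|\leqslant C\ell e^{R_j}.
\end{equation}
Let $b,b'\in\HH$ be the initial and final points of the union of the three middle segments. Collapse this union to a point;
that is, put
$$
c_i^\circ=c_i\quad(i<j-1),\qquad c_i^\circ=b\quad(|i-j|\leqslant1),\qquad c_i^\circ=b\,b'^{-1}c_i\quad(i>j+1).
$$
Let $A_j^\circ$ be given by the formula for $A_j$, applied to the points $c_i^\circ$. It depends only on the data of the
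outer segments, and $|A_j^\circ|\leqslant C(2+\rho^-+\rho^+)$. By (b), there is a non-random operator $A_j^*$ with
$|\E_jA_j^\circ-A_j^*|\leqslant C\ell$.

Let $W=Z+R_j$. For $i\geqslant j-1$, Lemma~\ref{ball} allows us to write $c_i=bgy$ and $c_i^\circ=by$, with
$\|b\|,\|y\|\leqslant W$ and $\|g\|\leqslant\ell W$. By the product formula, the Euclidean distance between $c_i$ and
$c_i^\circ$ is at most $\ell W+\ell^2W^2+2\ell W^2\leqslant4\ell W^2$. On the region where all horizontal parts are at most
$2W$, the operator $A_j$ is a $CW^2$-Lipschitz function of $(x_j,p,q)$ for the Euclidean metric. Hence
$|A_j-A_j^\circ|\leqslant C\ell W^4$, and so
$$
|\E_jA_j-A_j^*|\leqslant C\ell e^{R_j}.
$$
Taking expectations gives $|\E A_j-A_j^*|\leqslant C\ell$, and~(\ref{decouple}) follows.

\smallskip
\emph{Step 3: the size of the gain.} We claim that
\begin{equation}\label{gain}
\frac1{2M}\sum_j\langle(\E A_j)v,v\rangle\leqslant-\kappa|v|^2\qquad(v\in V).
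\end{equation}
Let $\Delta_j$ be the horizontal displacement of the $j$-th sub-block. If every $c_j$ is replaced with the initial point of
its sub-block, then $x$ becomes
$$
x^*=\sum_{j=1}^{2M}\frac{\min(j,2M-j)}{M}\,\Delta_j ,
$$
and $\E|x-x^*|^2\leqslant C\ell^2$ by Lemma~\ref{ball}. Fix a unit vector $v$. Given the cosets at the ends of all
sub-blocks, the $\Delta_j$ are independent, and the conditional mean of $\langle\Delta_j,v\rangle$ is one of at most
$(\sharp T)^2$ numbers. By~(\ref{spread}), there is a constant $\delta>0$ such that, for $m_0\geqslant\delta^{-2}$, the
variable $\langle\Delta_j,v\rangle$ is at distance at least $\delta\ell$ from all these numbers with probability at least
$1/2$. Adding conditional variances, we obtain
$$
\E\langle x^*,v\rangle^2\geqslant\frac{\delta^2\ell^2}{2}\sum_{j=1}^M\frac{j^2}{M^2}\geqslant\frac{\delta^2}{12}.
$$
So $\E\langle x,v\rangle^2\geqslant\delta^2/20$ when $M$ is large. Since $\|(x,z)\|\leqslant2R'$, the bound~(\ref{tail})
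provides a constant $B$ such that the event $\|(x,z)\|\leqslant B$ contributes at least $\delta^2/40$ to this expectation. On
that event, $e^{-|x|^2}/\cosh^2z$ is bounded below. As $J$ is invertible, (\ref{gain}) follows from~(\ref{sign}).

\smallskip
\emph{Step 4: conclusion.} Squaring~(\ref{hor}) gives
$$
(2M)^2|\xi'|^2\leqslant|\xi|^2+4\theta\langle A_j\xi,\xi\rangle+C\ell|\xi||\eta|
+C\theta^2\big(R'^2|\xi|^2+\ell^2\eta^2\big).
$$
Sum over the $\alpha$ in the $j$-th sub-block, take expectations, and average over $j$. The left side becomes $2Mh_{k+1}$,
and the first term on the right becomes $h_k$. The third is at most $C\ell u_k$, and the fourth is at most
$C\theta^2(h_k+\ell u_k)$ by~(\ref{weights}). In the second term, (\ref{decouple}) lets us replace $A_j$ with $\E A_j$ at a
cost of $C\ell u_k$. The positive semidefinite matrix $\E\sum_\alpha\xi_\alpha\xi_\alpha^{\top}$ does not depend on $j$ and
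has trace $h_k$. By~(\ref{gain}), what remains of the second term is therefore at most $-4\kappa\theta h_k$. This
proves~(\ref{rech}). \qed

We now solve the recurrence and return to discrete moves.

\begin{thm}\label{open}
Under Assumption~\ref{ass}, there are $\varepsilon>0$ and $M$ with the following property. For every $r$ there are $m_0$ and
functions $F_k\colon G\times S^{m_k}\to V$ such that, for all $k\geqslant0$ and $g\in G$,
\begin{itemize}
\item[(i)] $F_k(g,w)$ depends only on the vertices $gX_i$ with $r\leqslant i\leqslant m_k-r$, and
$F_k(ag,w)=\pi_V(a)+F_k(g,w)$ for $a\in N$;
\item[(ii)] $\E|F_k(g,w)-\pi_V(g)|^2\leqslant Cm_k$;
\item[(iii)] $\D(F_k(g,\cdot))\leqslant Km_k^{-1-\varepsilon}$.
\end{itemize}
Here $w$ is uniform in $S^{m_k}$.
\end{thm}

\demo Let $C$ be the constant in Proposition~\ref{recurrence}. Choose $\theta$ with $C\theta\leqslant\kappa$ and
$\gamma=\kappa\theta<1/4$, and put $\beta=\gamma/C$. Then
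$$
2M(h_{k+1}+\beta u_{k+1})\leqslant(1-2\gamma)h_k+(C+\gamma)\ell u_k\leqslant(1-2\gamma)(h_k+\beta u_k),
$$
once $M$ is large enough. Hence
$$
h_k\leqslant Km_k^{-1-\varepsilon},\qquad \varepsilon=-\frac{\ln(1-2\gamma)}{\ln 2M}.
$$

Take $m_0\geqslant2r$ large. Let $F_k(g,w)$ be the horizontal part of the centre of the block $(gX_i)$, averaged over the
noises. Property (i) is clear, and (ii) follows from Lemma~\ref{ball} and~(\ref{tail}).

An update moves at most one midpoint of a cell, and each midpoint can be moved by fewer than $r$ windows. The image of the
midpoint goes from some $a$ to some $a'$ with $d(a,a')\leqslant Cr$, which we may assume to be at most $\sqrt{m_0}/2$. Thus
$aU\cap a'U$ occupies at least a fixed proportion of both balls. For a smooth $\phi\colon\HH\to V$, let $|\nabla\phi|^2$ be
the sum of the squared norms of its derivatives along our basis of velocities. On the bounded convex set $U$, this is
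comparable with the squared Euclidean gradient. Apply the Poincar\'e inequality on $U$, translate it to the two balls, and
compare both means with the mean over the intersection. We obtain
$$
\big|\E\phi(a\zeta)-\E\phi(a'\zeta)\big|^2\leqslant K\big(\E|\nabla\phi|^2(a\zeta)+\E|\nabla\phi|^2(a'\zeta)\big).
$$
Take for $\phi$ the horizontal part of $\Phi_k$, as a function of the affected sample point. Average over the other noises
and over the word, and recall that $w^{(i)}$ has the same law as $w$. Summing over the windows shows that the mean of
$\D(F_k(g,\cdot))$ over $g\in T$ is at most $Kh_k$. Together with (i), this proves (iii). \qed

\section{Counting paths in groups of polynomial growth}\label{s-counting}

Our estimates on random paths all come from the following result. A group of polynomial growth has balls of cardinality
$\asymp m^D$, for an integer $D$.

\begin{thm}[Hebisch and Saloff-Coste, {\cite[Theorem 5.1]{HS}}]\label{gauss}
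Let $\mu$ be a symmetric probability measure on a group of polynomial growth of degree $D$. Suppose that its support is
finite, generates the group and contains $1$. Then its convolution powers satisfy, for all $m\geqslant1$ and all $g$,
$$
\mu_m(g)\leqslant Cm^{-D/2}e^{-|g|^2/(Cm)},\qquad \mu_m(1)\geqslant C^{-1}m^{-D/2}.
$$
\end{thm}

Summing the upper bound gives $\Prob(|X_i|\geqslant\lambda\sqrt m)\leqslant Ce^{-\lambda^2/C}$ for $i\leqslant m$. For large
$\lambda$, a walk which reaches distance $2\lambda\sqrt m$ by time $m$ therefore ends at distance at least $\lambda\sqrt m$
with conditional probability at least $1/2$. It follows that
\begin{equation}\label{max}
\Prob\Big(\max_{i\leqslant m}|X_i|\geqslant\lambda\sqrt m\Big)\leqslant Ce^{-\lambda^2/C}.
\end{equation}

\begin{prop}\label{verify}
Heisenberg coordinates on any finitely generated group satisfy Assumption~\ref{ass}.
\end{prop}

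\demo The map $\pi$ factors through the quotient of $G$ by the intersection of the finitely many conjugates of
$\ker(\pi|_N)$. This quotient is virtually nilpotent. We work in it, with the image of the step distribution, so that
Theorem~\ref{gauss} applies. Since $\pi$ is Lipschitz, (\ref{max}) implies~(\ref{tail}).

For~(\ref{spread}) we may assume that $g\in T$ and $\delta\leqslant1$. Since $\pi_V(N)$ spans $V$, there is $b\in N$ with
$|b|\leqslant C$ and $\langle\pi_V(b),v\rangle\geqslant1$. Let $Y$ be the set of those $y$ with
$|\langle\pi_V(gy),v\rangle-a|\leqslant\delta\sqrt m$. Take an integer $l$ between $3\delta\sqrt m$ and $4\delta\sqrt m$, and
put $b_j=g^{-1}b^{jl}g$ for $0\leqslant j\leqslant1/\delta$. The sets $b_jY$ are pairwise disjoint, and
$|b_j|\leqslant C\sqrt m$. With a larger constant, Theorem~\ref{gauss} thus gives
$\mu_m(y)\leqslant Cm^{-D/2}e^{-|b_jy|^2/(Cm)}$. Summing over $y\in Y$ and over $j$, we get
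$$
\delta^{-1}\mu_m(Y)\leqslant Cm^{-D/2}\sum_{y}e^{-|y|^2/(Cm)}\leqslant C,
$$
where the last sum is over the whole group. \qed

The next lemma is the comparison between closed and open paths used in~\cite{BV,Y}.

\begin{lem}\label{closed}
Let $G$ have polynomial growth. If $f\geqslant0$ depends only on an interval of at most $3n/4$ letters, then its mean over
$\Omega_n$ is at most $C$ times its mean over $S^n$.
\end{lem}

\demo Suppose that the interval has $m$ letters, and fix them, with product $g$. Triviality of a word is invariant under
cyclic permutation. So the ratio between the probabilities of these letters in $\Omega_n$ and in $S^n$ is
$\mu_{n-m}(g^{-1})/\mu_n(1)$, which is at most $C$ by Theorem~\ref{gauss}. \qed

\begin{prop}\label{giant}
If $G$ has polynomial growth and $r$ is large enough, then $\sharp\Omega_n^0/\sharp\Omega_n\to1$.
\end{prop}

\demo Finitely generated nilpotent groups have linear filling length~\cite{GHR}, and this property is a quasi-isometry
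invariant~\cite{GR}. So there is $\Lambda\geqslant2$ such that every trivial word of length $m$ can be reduced to the empty
word through words of length at most $\Lambda m$, where each step exchanges two subwords of length at most $\Lambda$ which
are equal in $G$. Let $r\geqslant\Lambda$. Blanks can be moved freely, so the dynamics can perform such a step on the
non-blank letters whenever there are at most $n$ of them before and after it.

Let $w\in\Omega_n$ have $b$ blanks, and put $\rho=\max_i|X_i|$. Choose geodesic words $\widehat X_i$ for the $X_i$. To pass
from $\widehat X_is_{i+1}\cdots s_n$ to $\widehat X_{i+1}s_{i+2}\cdots s_n$, we create the trivial word
$(\widehat X_is_{i+1})^{-1}\widehat X_{i+1}$ after $s_{i+1}$, and cancel. This never uses more than
$n-b+\rho+\Lambda(2\rho+1)$ non-blank letters. Hence, for large $n$, the word $w$ lies in $\Omega_n^0$ whenever
$\rho\leqslant n^{2/3}$ and $b\geqslant n/(4\,\sharp S)$. Both conditions hold with probability tending to $1$,
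by~(\ref{max}), the law of large numbers, and Lemma~\ref{closed} applied to each half of $w$. \qed

\section{Relaxation and transport in nilpotent groups}\label{s-main}

We first show that Heisenberg coordinates move slowly. For open words, no hypothesis on the growth of $G$ is needed.

\begin{thm}\label{slow}
Let $G$ have Heisenberg coordinates, and put $\phi(w)=\pi_V(X_{\lfloor n/2\rfloor})$. There is $\varepsilon>0$ such that, for
every $r$, all $n\geqslant r$ and all $t\geqslant0$,
$$
\E|\phi(w_t)-\phi(w_0)|^2\leqslant K(1+t)^{1/(2+\varepsilon)}
$$
when $w_0$ is uniform in $S^n$. If $G$ has polynomial growth, the same holds when $w_0$ is uniform in $\Omega_n$.
\end{thm}

\demo By Proposition~\ref{verify}, we may apply Theorem~\ref{open}. Let $k$ be minimal with
$m_k\geqslant(1+t)^{1/(2+\varepsilon)}$. If $m_k>n/2$, it is enough to note that $\E|\phi|^2\leqslant Cn$, by~(\ref{tail})
and Lemma~\ref{closed}. Otherwise put $i=\lfloor n/2\rfloor$ and
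$$
f(w)=F_k(X_i,\,s_{i+1}\cdots s_{i+m_k}).
$$
By Theorem~\ref{open}(i), only windows inside this block can change $f$. Moreover, $|f-\phi|^2$ and the integrand of $\D(f)$
depend only on the letters of the block and on the coset of $X_i$. We bound each of them by its sum over all cosets, and use
Lemma~\ref{closed} in the case of closed words. This gives
$$
\E|f-\phi|^2\leqslant Cm_k,\qquad \D(f)\leqslant Km_k^{-1-\varepsilon}.
$$
By stationarity and~(\ref{spectral}), the quantity in the statement is at most $Cm_k+Ktm_k^{-1-\varepsilon}$, as required.
\qed

Now let $G$ have polynomial growth, and let $N$ be the subgroup fixed in the introduction. By Malcev's theorem, $N$ is a
lattice in a simply connected nilpotent Lie group, with Lie algebra $\mathfrak n$, and the centre of $N$ is a lattice in the
centre of that group~\cite[Chapter II]{R}. Let $\lambda$ be a non-zero linear form on
$[\mathfrak n,\mathfrak n]/[\mathfrak n,[\mathfrak n,\mathfrak n]]$. Such a form exists when $G$ is not virtually abelian.
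It defines a non-zero skew form $\omega_\lambda=\lambda([\cdot,\cdot])$ on $\mathfrak n/[\mathfrak n,\mathfrak n]$. Let
$V_\lambda$ be the quotient of this space by the radical of $\omega_\lambda$. Then $\mathfrak n$ maps onto the Heisenberg
algebra $V_\lambda\oplus\R$, and this provides Heisenberg coordinates on $G$.

\bigskip

\noindent{\it Proof of Theorem~\ref{main}.} Take these coordinates and a unit vector $v$, and put $f=\langle\phi,v\rangle$.
By Proposition~\ref{giant}, for large $n$ the uniform measure on $\Omega_n^0$ is at most twice the uniform measure on
$\Omega_n$. Hence Theorem~\ref{slow} holds on $\Omega_n^0$. Also, by~(\ref{spread}) and Lemma~\ref{closed}, for each fixed
$\delta>0$ and large $n$ we have on $\Omega_n^0$
\begin{equation}\label{anti}
\sup_a\Prob\big(|f-a|\leqslant\delta\sqrt n\big)\leqslant C\delta .
\end{equation}
In particular $\var(f)\geqslant n/C$. At time $t=\tau(n)$, formula~(\ref{spectral}) gives
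$$
n/C\leqslant2(1-e^{-1})\var(f)\leqslant\E|f(w_t)-f(w_0)|^2\leqslant K(1+\tau(n))^{1/(2+\varepsilon)},
$$
which is the first assertion.

If $t_n=o(n^{2+\varepsilon})$, then $|f(w_{t_n})-f(w_0)|\leqslant\delta\sqrt n$ with probability tending to $1$. On the other
hand, for each fixed $w_0$, the set $\{|f-f(w_0)|\leqslant\delta\sqrt n\}$ has equilibrium measure at most $C\delta$,
by~(\ref{anti}). So the mean total variation distance is at least $1-C\delta-o(1)$, and $\delta$ is arbitrary. \qed

It remains to treat the diffusive cases.

\begin{prop}\label{central}
Let $G$ have polynomial growth and let $r$ be large enough. If a charge $\chi$ does not vanish on the centre of $N$, then
$\E Q_t^2\asymp t^{1/2}$ for large $n$ and $1\leqslant t\leqslant n^2$.
\end{prop}

\demo Put $i=\lfloor n/2\rfloor$ and $f=\chi(X_i)$, and let $m$ be the least integer with $m\geqslant\sqrt t/8$. The mean of
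$\chi(X_{i+1}),\ldots,\chi(X_{i+m})$ has Dirichlet form at most $K/m$, and its mean square distance from $f$ is at most $Km$.
By~(\ref{spectral}), $\E Q_t^2\leqslant K(m+t/m)$. This is the upper bound.

For the lower bound, let $f_t(w)=\E(f(w_t)\mid w_0=w)$. Since $(1-e^{-y})^2+ye^{-2y}\leqslant2(1-e^{-y})$ for $y\geqslant0$,
the spectral theorem gives
\begin{equation}\label{dual}
\E(f-f_t)^2+t\,\D(f_t)\leqslant\E Q_t^2 .
\end{equation}
In a fixed finite generating set of the centre of $N$, choose $c$ with $\chi(c)\neq0$. It has finitely many conjugates in
$G$. Represent them by words of a common length $l$, and assume that $r>l$. Let $E_j$ be the event that
$s_{j+1}\cdots s_{j+l}$ is the word chosen for $X_j^{-1}cX_j$, and $E_j'$ the event that it is blank. Put
$$
\varphi_j=(\sharp S)^l\big(\mathbf 1_{E_j}-\mathbf 1_{E_j'}\big),\qquad
\varphi=\frac1m\sum_{j=i-l-m+1}^{i-l}(\varphi_j-\varphi_{j+m+l}).
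$$
Each $\varphi_j$ has mean zero given the first $j$ letters. Hence $\E\varphi^2\leqslant K/m$, and $\E\varphi_jf=0$ for
$j\geqslant i$. If $j+l\leqslant i$, then exchanging the blanks for the chosen word multiplies $X_i$ on the left by $c$, so
$\E\varphi_jf=\chi(c)$. Thus $\E\varphi f=\chi(c)$.

The identity $c's=s(s^{-1}c's)$, for $c'=X_j^{-1}cX_j$, gives a bijection between $E_j$ and $E_{j+1}$ which changes only the
$j$-th window and preserves its value. The same is true of $E_j'$ and $E_{j+1}'$. So $\Pi_j(\varphi_j-\varphi_{j+1})=0$.
Now $\varphi$ is a combination of at most $2m+l$ of these differences, with coefficients in $[0,1]$. By the Cauchy--Schwarz
inequality, $|\E\varphi f_t|\leqslant K\sqrt{m\,\D(f_t)}$. Using~(\ref{dual}), we conclude that
$$
|\chi(c)|\leqslant|\E\varphi(f-f_t)|+|\E\varphi f_t|\leqslant K\Big(m^{-1/2}+(m/t)^{1/2}\Big)(\E Q_t^2)^{1/2}.
$$
This is the lower bound. \qed

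\noindent{\it Proof of Theorem~\ref{transport}.} If $G$ is virtually abelian, then the torsion-free nilpotent group $N$ is
abelian, and Proposition~\ref{central} applies to every charge. Otherwise, apply Theorem~\ref{slow} to the charge
$\langle\pi_V,v\rangle$. \qed

In class two we can decide the behaviour of every individual charge.

\begin{cor}
Suppose that $N$ has class at most two and that $r$ is large enough. A charge satisfies $\E Q_t^2\asymp t^{1/2}$ if it does
not vanish on the centre of $N$. Otherwise it satisfies $\E Q_t^2=O(t^{1/(2+\varepsilon)})$.
\end{cor}

\demo The first case is Proposition~\ref{central}. In the second, let $\lambda$ run over a basis of
$[\mathfrak n,\mathfrak n]^*$. As a linear form on $\mathfrak n/[\mathfrak n,\mathfrak n]$, the charge vanishes on the
intersection of the radicals of the $\omega_\lambda$. It is therefore a sum of linear forms on the spaces $V_\lambda$, and
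Theorem~\ref{slow} applies to each summand. \qed

Our last statement shows that, for nilpotent groups, the hypothesis of Theorem~\ref{main} cannot be weakened. The argument is
Wilson's~\cite{W}.

\begin{prop}\label{abelian}
If $G$ is nilpotent and virtually abelian, then it has a generating set for which $\Omega_n^0=\Omega_n$ and $\tau(n)=O(n^2)$,
for every $r\geqslant2$.
\end{prop}

\demo The group $G$ maps onto some $\mathbb Z^d$ with finite kernel. Let $S$ be the preimage of $\{-1,0,1\}^d$. The Dirichlet
form of range $2$ is at most $r$ times that of range $r$, so we may take $r=2$. A uniform closed path consists of $d$
independent closed paths in $\mathbb Z$, together with an independent uniform lift of each interior vertex. By the
Efron--Stein inequality, it suffices to treat $G=\mathbb Z$.

There an update makes $X_i$ uniform on the integers between $\max(X_{i-1},X_{i+1})-1$ and $\min(X_{i-1},X_{i+1})+1$. This law
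is stochastically increasing in the two neighbours, and its mean is their average. So all initial paths can be coupled
monotonically, and the strictly increasing function $\sum_i\sin(\pi i/n)X_i$ is an eigenfunction with decay rate
$\lambda=1-\cos(\pi/n)$. For fixed $n$, the highest and the lowest path therefore still differ at time $t$ with probability
$O(e^{-\lambda t})$. Hence the chain is irreducible and $\tau(n)\leqslant1/\lambda$. \qed

\section*{Appendix}

The restriction to $\Omega_n^0$ is needed to make the question meaningful. In the three-dimensional integral Heisenberg group
with $S=\{1,a^{\pm1},b^{\pm1}\}$, the word
$$
a^kb^ka^{-k}b^{-2k}a^{-k}b^ka^k
$$
is trivial, because it traces two squares with opposite orientations. If $k\geqslant r$, each window is a monotone lattice
path of extremal area, so no other word of the same length has the same value. This word never moves, and the relaxation time
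on all of $\Omega_{8k}$ is infinite. Theorem~\ref{main} does not rely on such exceptional words: its second assertion
concerns almost all of them.

We have not determined the true exponent. The proof gives a small value of $\varepsilon$, and we prove no matching upper
bound for $\tau(n)$. Nor do we classify the groups of superpolynomial growth, although Theorem~\ref{slow} gives a
subdiffusive current in any of them which has Heisenberg coordinates.

\end{document}
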